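\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\dom}{\preccurlyeq}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{nft}{Normal Form Theorem}
\newtheorem*{mll}{Middle Letter Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Nielsen reduction for $\Aut G$]{Nielsen Reduction for Automorphisms
of a Graph Product of Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Corredor and Gutierrez on generators
for the automorphism group of a graph product of finitely generated abelian
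groups. It consists of a row reduction in the abelianization and a length
reduction in the group. The only outside tools are the normal form for graph
products and the tree of an amalgamated product.
\end{abstract}

\maketitle

\section{Introduction}

A labeled graph $(\Gamma,o)$ is a finite graph $\Gamma$, without loops or
multiple edges, in which each vertex $v$ carries a label $o(v)$ that is either
$\infty$ or a prime power greater than $1$. Its vertex set is denoted $V$. The
group $G=W(\Gamma,o)$ is generated by $V$, subject to the relations that
adjacent vertices commute and that $v^{o(v)}=1$ when $o(v)<\infty$. Every graph
product of finitely generated abelian groups has this form: split each vertex
group into infinite and primary cyclic factors, and replace the vertex by a
complete graph on these factors.

Let $\lk v$ be the set of neighbors of $v$ and let $v^\star=\lk v\cup\{v\}$.
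We write $x\dom y$ in either of the following situations:
\begin{itemize}
\item[(a)] $o(x)=\infty$ and $\lk x\subset y^\star$;
\item[(b)] $o(x)=p^j$ and $o(y)=p^k$ for the same prime $p$, and
$x^\star\subset y^\star$.
\end{itemize}
The maps below respect the relations and are automorphisms of $G$. Vertices
that are not mentioned are fixed.
\begin{enumerate}
\item \emph{Labeled graph automorphisms}: the permutations of $V$ that preserve
adjacency and labels.
\item \emph{Factor automorphisms}: $v\mapsto v^m$, where $v^m$ generates
$\gp v$.
\item \emph{Dominated transvections}: $x\mapsto xy^q$, where $x\neq y$ and
$x\dom y$. Here $q=1$ in case (a) and $q=p^{\max(0,k-j)}$ in case (b).
\item \emph{Partial conjugations}: $z\mapsto vzv^{-1}$ for all $z$ in one
connected component of $\Gamma\setminus v^\star$.
\end{enumerate}
Let $E(G)$ be the subgroup of $\Aut G$ that they generate.

\begin{main}[Corredor--Gutierrez \cite{CG}]
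For every labeled graph, $E(G)=\Aut G$.
\end{main}

When all labels are $\infty$, this was conjectured by Servatius \cite{Serv} and
proved by Laurence \cite{L}. The proof in \cite{CG} follows Laurence. It needs
the description of all centralizers in $G$, a rigidity theorem for
$(\Gamma,o)$, and Laurence's results on ranks and on simple and quasi-simple
automorphisms. It then quotes two further generation theorems, one for
automorphisms of free products and one for conjugating automorphisms (those
sending each vertex to a conjugate). Genevois and Martin \cite{GM} later proved
the second of these geometrically, for arbitrary vertex groups. Two recent
papers work in greater generality. Fioravanti \cite{F} treats special groups,
up to finite index, by a shortening argument on $\mathbb R$-trees. Escalier and
Horbez \cite{EH} treat general graph products, along with their isomorphism
problem, in nearly fifty pages that include a study of automorphisms of free
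products; we have seen only the abstract and contents of that paper.

The proof given here uses none of these results, nor Nielsen's theorem on
$\Aut F_n$. It rests on two observations. First, comparing an automorphism with
its inverse shows that its matrix on the abelianization is triangular up to a
permutation (Lemma~\ref{compare}). Row reduction then makes the matrix the
identity. Second, for a suitable lexicographic length, the image of each vertex
$v$ now has an exact middle letter, and that letter has the same link as $v$.
A single length reduction therefore produces the remaining transvections and
the partial conjugations together.

Several ideas are borrowed. The length reduction is modeled on Nielsen's method
\cite[Ch.~I, \S2]{LS}. The scheme of attaching half-spaces to the generators,
removing nested pairs and finishing by ping-pong is modeled on the treatment of
conjugating automorphisms in \cite{GM}. Lexicographic norms and the term
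``untwisted'' appear in \cite{CSV}. The triangular shape of the matrices is well
known as a consequence of the Main Theorem \cite{D,SS}; here it is proved first.

\section{Graphs}

\begin{lemma}\label{preorder}
The relation $\dom$ is reflexive and transitive.
\end{lemma}

\begin{proof}
The only case that is not immediate is $x\dom y\dom z$ with $o(x)=\infty$.
Then $\lk x\subset y^\star$ and $\lk y\subset z^\star$. Let $u\in\lk x$. If
$u\ne y$, then $u\in\lk y\subset z^\star$. If $u=y$, then
$x\in\lk y\subset z^\star$, so $z\in x^\star\subset y^\star$, and again
$u\in z^\star$.
\end{proof}

We list $V$ once and for all: \emph{first the vertices with label $\infty$, by
non-decreasing number of neighbors, and then the others}. Vectors in $\Z^V$ are
compared lexicographically, that is, at the first vertex where they differ.
This total order is compatible with addition, and it well-orders the vectors
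with non-negative coordinates.

\section{Graph Products}

For $X\subset V$, killing the vertices outside $X$ defines a retraction
$G\to\gp X$; it also shows that $\gp X$ is the group of the labeled subgraph
spanned by $X$. The abelianization of $G$ is $A=\bigoplus_{v}\Z/o(v)$, where
$\Z/\infty$ means $\Z$. A bar denotes passage to $A$, the image of $\gp X$ is
$A_X$, and $e_v\colon G\to\Z/o(v)$ is the exponent sum of $v$.

The \emph{letters at} $v$ are $v^{\pm1}$ if $o(v)=\infty$, and all non-trivial
elements of $\gp v$ if $o(v)<\infty$. The link of a letter is the link of its
vertex, and two letters are \emph{adjacent} if their vertices are. In
particular, letters at the same vertex are not adjacent. Two letters $s,t$ at
the same vertex \emph{merge} if $st$ is a letter or $1$; this fails only when
$s=t$ has infinite order. A word in the letters is \emph{reduced} if no word
with fewer letters represents the same element. We use Green's theorem
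(\cite[Theorem~3.9]{G}; see also \cite{HW}), with each syllable of infinite
order spelled out in letters.

\begin{nft}
A word fails to be reduced exactly when it contains two letters that merge and
are separated only by letters adjacent to them. Two reduced words for the same
element differ by a sequence of swaps of consecutive adjacent letters.
\end{nft}

The \emph{length} of $g\in G$ is the vector $|g|\in\Z^V$ whose coordinate
$|g|_v$ is the number of letters at $v$ in a reduced word for $g$. The words
``shorter'' and ``shortest'' refer to the order of \S2. Any word can be reduced
by swapping and merging, so $|gh|\le|g|+|h|$, even coordinate by coordinate.
A product of elements is \emph{reduced} if its length is the sum of the lengths
of the factors. Put
\[
H(p)=\{py:\text{the product }py\text{ is reduced}\}.
\]
Thus $p$ is the shortest element of $H(p)$, and $p'\in H(p)$ implies
$H(p')\subset H(p)$. A letter $t$ is a \emph{first letter} of $x$ if
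$x\in H(t)$, and a \emph{last letter} of $x$ if $x^{-1}\in H(t^{-1})$.

\begin{definition}
A \emph{stem} is a pair $(a,t)$, with $a\in G$ and $t$ a letter, such that $at$
is reduced and no last letter of $a$ is adjacent to $t$.
\end{definition}

For stems, the sets $H(at)$ play the part of half-spaces.

\begin{lemma}\label{stems}
Let $(a,t)$ and $(b,r)$ be stems.
\begin{enumerate}
\item $H(t)$ is invariant under left multiplication by $\gp{\lk t}$.
\item $H(at)=aH(t)$.
\item If $t$ and $r$ are not adjacent and $H(at)$ meets $H(br)$, then
$(a,t)=(b,r)$, or $b\in H(at)$, or $a\in H(br)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication by a letter changes only the coordinate of the length at the
vertex of that letter. So if $t$ is a letter at $v$, then $y\in H(t)$ if and
only if $|y|_v=1+|t^{-1}y|_v$. Neither side changes when $y$ is multiplied on
the left by a letter adjacent to $t$.

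(2) Clearly $H(at)\subset aH(t)$. Suppose $ty$ is reduced and $aty$ is not.
Since $at$ is reduced, the merging pair consists of a letter of $a$ and a
letter of $y$. The former is a last letter of $a$ adjacent to $t$, a
contradiction.

(3) Take a reduced word for an element of the intersection. Say that one
occurrence of a letter \emph{precedes} another if a left-to-right chain of
occurrences leads from the first to the second, with consecutive members of the
chain non-adjacent. Swaps preserve this partial order. In a reduced word
beginning with $a\cdot t$, the predecessors of this $t$ are exactly the letters
of $a$: otherwise the rightmost letter of $a$ not preceding $t$ would be a last
letter of $a$ adjacent to $t$. The same holds for $(b,r)$. As $t$ and $r$ are
not adjacent, their two occurrences are equal or comparable. If they are equal,
so are the stems. If $t$ precedes $r$, the letters of $at$ lie among those of
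$b$ and form a set closed under predecessors. They can therefore be swapped to
the front of $b$, and $b\in H(at)$. The remaining case is symmetric.
\end{proof}

\section{Centralizers}

For each vertex $w$, the presentation of $G$ gives the splitting
\[
G=\gp{w^\star}*_{\gp{\lk w}}\gp{V\setminus w},
\qquad \gp{w^\star}=\gp w\times\gp{\lk w}.
\]
So $G$ acts without inversions on a tree $T_w$, with vertex stabilizers
conjugate to the two factors and edge stabilizers conjugate to $\gp{\lk w}$.
Each element either fixes a vertex or translates along a unique line, its axis
\cite[I.4.1 and I.6.4]{S}. The next lemma is all that we need to know about the
centralizer $C(g)$.

\begin{lemma}\label{cent}
Suppose $e_w(g)\ne0$.
\begin{enumerate}
\item Either $C(g)$ is conjugate into $\gp{w^\star}$, or there is a
homomorphism $\lambda\colon C(g)\to\Z$ with $\lambda(g)\neq0$ whose kernel is
conjugate into $\gp{\lk w}$.
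\item If $g$ has order $o(w)$, then $C(g)\cap\ker e_w$ is conjugate into
$\gp{\lk w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No conjugate of $\gp{V\setminus w}$ contains $g$, so $g$ fixes no edge of
$T_w$. If $g$ fixes a vertex, that vertex is unique and its stabilizer is
conjugate to $\gp{w^\star}$; by uniqueness $C(g)$ fixes it. Otherwise $C(g)$
preserves the axis of $g$. It acts there by translations, since it commutes
with a non-trivial translation. Let $\lambda$ be the signed translation length.

(2) Under the first alternative, use $\gp{w^\star}\cap\ker e_w=\gp{\lk w}$.
Under the second, $g$ has infinite order, so $e_w$ takes values in $\Z$. Its
restriction to $C(g)$ is non-zero and factors through the infinite cyclic group
$C(g)/\ker\lambda$. Hence this restriction has kernel $\ker\lambda$.
\end{proof}

\begin{lemma}\label{compare}
Let $\theta\in\Aut G$ and let $v,w,x$ be vertices with $o(w)=o(x)$. If
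$e_w(\theta(v))\neq0$ and $e_x(\theta^{-1}(w))\ne0$, then $v\dom x$.
\end{lemma}

\begin{proof}
If $\theta(f)$ is conjugate into $\gp{w^\star}$, then a conjugate of $f$
commutes with $\theta^{-1}(w)$. So Lemma~\ref{cent}(2) gives:
\begin{equation}\label{back}
\text{if $\theta(f)$ is conjugate into $\gp{w^\star}$ and $e_x(f)=0$, then }
\bar f\in A_{\lk x}.
\end{equation}
We may assume $v\neq x$. Apply Lemma~\ref{cent}(1) to $g=\theta(v)$.

Under the first alternative, \eqref{back} applies to each vertex $f\ne x$ of
$v^\star$, so $v^\star\subset x^\star$. If $o(v)$ is finite, it annihilates the
non-zero element $e_w(g)$ of $\Z/o(x)$, so $o(v)$ and $o(x)$ are powers of the
same prime. Thus $v\dom x$.

Under the second alternative, $o(v)=\infty$. Let $u\in\lk v$, $u\neq x$. Put
$f=u$ if $o(u)<\infty$, and $f=u^{\lambda\theta(v)}v^{-\lambda\theta(u)}$
otherwise. In both cases $\lambda\theta(f)=0$, $e_x(f)=0$ and $e_u(f)\ne0$, so
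\eqref{back} gives $u\in\lk x$. Thus $\lk v\subset x^\star$.
\end{proof}

\section{The Abelianization}

The matrix of $M\in\Aut A$ is defined by $M\bar v=\sum_x m_{vx}\bar x$, with
$m_{vx}\in\Z/o(x)$; its rows are indexed by $v$. We call $M$ \emph{triangular}
if $m_{vx}\ne0$ implies $v\dom x$.

\begin{lemma}\label{blocks}
For each $M\in\Aut A$ and each label $n$, the block $(m_{vx})_{o(v)=o(x)=n}$ is
invertible over $\Z/n$.
\end{lemma}

\begin{proof}
For $n=\infty$ the block describes the action of $M$ on $A$ modulo torsion. For
$n=p^k$, let $B_i=\{a\in p^iA:pa=0\}$. The elements $p^{k-1}\bar v$ with
$o(v)=n$ form a basis of $B_{k-1}/B_k$ over $\Z/p$, and the block, taken modulo
$p$, describes the action of $M$ on this space. So its determinant is a unit.
\end{proof}

\begin{lemma}\label{gauss}
Every triangular $M\in\Aut A$ is induced by an element of $E(G)$.
\end{lemma}

\begin{proof}
By composing $M$ on the right with a factor automorphism we can multiply a row
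by a unit. With a power of a transvection we can add $k$ times row $y$ to
another row $x$, provided that $x\dom y$ and, if $o(x)$ is finite,
$o(x)k\bar y=0$. By Lemma~\ref{preorder} these operations keep $M$ triangular.
We use them to reach the identity matrix one column at a time.

Suppose the columns indexed by $X\subsetneq V$ agree with those of the identity
matrix. Choose $x$ minimal for $\dom$ in $V\setminus X$, and let
$Y=\{v\notin X:o(v)=o(x)\}$. The rows in $Y$ vanish in the columns in $X$, so
the $Y\times Y$ block is invertible by Lemma~\ref{blocks}. Hence the entries
$m_{vx}$ with $v\in Y$ and $v\dom x$ generate $\Z/o(x)$. By minimality these
$v$ also satisfy $x\dom v$, so all additions among their rows are allowed. The
Euclidean algorithm and multiplication by a unit now give $m_{xx}=1$.

Next, for each $v\neq x$ with $m_{vx}\ne0$, subtract $m_{vx}$ times row $x$ from
row $v$. This is allowed, since $v\dom x$ and since $o(v)m_{vx}=0$ when $o(v)$
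is finite. Column $x$ is now correct, and the columns in $X$ have not changed.
\end{proof}

\begin{proposition}\label{ia}
For each $\theta\in\Aut G$ there is an element of $E(G)$ that induces
$\bar\theta$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{blocks} to $\bar\theta^{-1}$ and pick a non-zero term in the
determinant of each block. This gives a label-preserving permutation $\pi$ of
$V$ with $e_x(\theta^{-1}(\pi x))\ne0$ for all $x$. Let $\bar\pi\in\Aut A$ be
induced by $\pi$. The $(v,x)$ entry of $\bar\pi^{-1}\bar\theta$ is
$e_{\pi x}(\theta(v))$, so $\bar\pi^{-1}\bar\theta$ is triangular by
Lemma~\ref{compare}. By Lemma~\ref{gauss} there is $\eta\in\theta E(G)$ with
$\bar\eta=\bar\pi$.

If $u\in\lk v$, then $\eta(u)\in C(\eta(v))\cap\ker e_{\pi v}$, so
$\pi u\in\lk\pi v$ by Lemma~\ref{cent}(2). As $\Gamma$ is finite, $\pi$ is a
labeled graph automorphism. Thus $\pi\in E(G)$, and
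$\pi\eta^{-1}\theta\in E(G)$ induces $\bar\theta$.
\end{proof}

\section{$\Aut G$}

It remains to treat the automorphisms that act trivially on $A$. It is easier
to work in a larger group.

\begin{definition}
An automorphism $\theta$ is \emph{untwisted} if $\bar\theta A_{\lk v}=A_{\lk v}$
for every vertex $v$, and $\bar\theta\bar v=\bar v$ whenever $o(v)<\infty$.
These automorphisms form a subgroup $U$ of $\Aut G$.
\end{definition}

The group $U$ contains every automorphism that acts trivially on $A$, and in
particular the partial conjugations. If $o(x)=\infty$, it contains
$x\mapsto x^{-1}$. If moreover $y\ne x$ and $\lk x\subset\lk y$, it contains
$x\mapsto xy$, because every link that contains $x$ contains $y$.

\begin{mll}
Let $\theta\in U$. One can assign to each letter $s$ a stem $(a_s,t_s)$ so that:
\begin{enumerate}
\item[(M1)] $\theta(s)=a_s\,t_s\,a_{s^{-1}}^{-1}$, this product is reduced, and
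$t_{s^{-1}}=t_s^{-1}$;
\item[(M2)] $|a_{s^{-1}}|<|a_s|+|t_s|$;
\item[(M3)] $\lk t_s=\lk s$ and
$\theta\gp{\lk s}\subset a_s\gp{\lk s}a_s^{-1}$;
\item[(M4)] if $s$ has infinite order, so does $t_s$; otherwise $t_s=s$ and
$a_s$ depends only on the vertex of $s$.
\end{enumerate}
\end{mll}

\begin{proof}
\emph{Step 1. For each vertex $v$ there is a vertex $v'$, with the same label
and the same link, such that $e_{v'}(\theta(v))$ is non-zero, and is odd if
$o(v)=\infty$.}

If $o(v)<\infty$, take $v'=v$. Otherwise the equation $\theta^{-1}\theta(v)=v$
gives
\[
1=\sum_{o(z)=\infty}e_z(\theta(v))\,e_v(\theta^{-1}(z)).
\]
Let $v'$ be an index $z$ whose term is odd. For any vertex $z$, the set
$D_z=\{y:\lk z\subset\lk y\}$ is the intersection of the links of the neighbors
of $z$, so $\bar\theta^{\pm1}$ preserves $A_{D_z}$. As $z\in D_z$, we get
$v'\in D_v$ and $v\in D_{v'}$. This means that $\lk v'=\lk v$.

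Put $N_v=C(\theta(v))\cap\ker e_{v'}$. Since $\theta\in U$ and $v'\notin\lk v$,
and by Lemma~\ref{cent}(2),
\begin{equation}\label{Nv}
\theta\gp{\lk v}\subset N_v\qquad\text{and}\qquad
N_v\text{ is conjugate into }\gp{\lk v}.
\end{equation}

Now fix $v$, and write $g=\theta(v)$ and $L=\lk v$. Let $D=\{v\}$ if
$o(v)<\infty$, and $D=D_v$ otherwise. Every vertex of $D$ is adjacent to every
vertex of $L$; in particular $D\cap L=\emptyset$.

\smallskip
\emph{Step 2. The element $g$ is conjugate into $\gp D$.}

Let $z\notin D$. We first show that $g$ is conjugate into $\gp{V\setminus z}$.
If $o(v)<\infty$, this holds because $g$ fixes a vertex of $T_z$ and
$e_z(g)=0$. If $o(v)=\infty$, choose $u\in L\setminus\lk z$. Then $v\in\lk u$
and $z\notin\lk u$, and \eqref{Nv} for $u$ shows that $g$ is conjugate into
$\gp{\lk u}$.

It follows that the retraction killing $z$ maps the conjugacy class of $g$ into
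itself. So does the composite of these retractions over all $z\notin D$, and
its image is $\gp D$.

\smallskip
\emph{Step 3. Write $g=chc^{-1}$ with $h\in\gp D$ and $c$ as short as possible.
Then this product is reduced, and $\theta\gp L\subset c\gp Lc^{-1}$.}

No last letter of $c$ lies at a vertex of $D\cup L$, since such a letter
normalizes $\gp D$ and could be dropped. So $ch$ and $hc^{-1}$ are reduced. A
merging pair with one letter in $c$ and one in $c^{-1}$ would give a last
letter of $c$ adjacent to all letters of $h$. This is impossible, because $h$
has a letter at $v'$ and $\lk v'=L$.

The group $c^{-1}N_vc=C(h)\cap\ker e_{v'}$ contains $\gp L$. It is conjugate
into $\gp L$ by \eqref{Nv}, so the retraction $G\to\gp L$ is injective on it.
Hence it equals $\gp L$, and $\theta\gp L\subset N_v=c\gp Lc^{-1}$.

\smallskip
\emph{Step 4. The choice of stems.}

If $o(v)<\infty$, then $h=v$, and we put $(a_s,t_s)=(c,s)$ for every letter $s$
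at $v$. Properties (M1)--(M4) follow from Step~3.

Let $o(v)=\infty$. By Step~1, $|h|_{v'}$ is odd, so no initial segment of a
reduced word for $h$ has length exactly $\frac12|h|$. Cut such a word at the
letter $t$ where the length first exceeds $\frac12|h|$. This gives a reduced
product $h=h_1th_2^{-1}$ with
\begin{equation}\label{middle}
-|t|<|h_1|-|h_2|<|t|.
\end{equation}
Let $D^0$ be the set of vertices with label $\infty$ and link $L$. In the list
of \S2 they come before all other vertices of $D$. Suppose that the vertex of
$t$ is not in $D^0$. Then the vector $|h_1|-|h_2|$ has an odd coordinate at
$v'$, which comes before the vertex of $t$. This contradicts \eqref{middle}.
So $t$ has infinite order and $\lk t=L$.

Put $(a_v,t_v)=(ch_1,t)$ and $(a_{v^{-1}},t_{v^{-1}})=(ch_2,t^{-1})$. A last
letter of $ch_i$ is a letter of $h_i$ or a last letter of $c$, so it is not at
a vertex of $L$. Hence these pairs are stems. Properties (M1) and (M4) are
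clear, (M2) is \eqref{middle}, and (M3) follows from Step~3 because $h_1$ and
$h_2$ centralize $\gp L$.
\end{proof}

Given $\theta\in U$, fix such stems and put $H_s=H(a_st_s)=a_sH(t_s)$. Note
that $\theta(s)\in H_s$, and that $a_r\in H_s$ implies $H_r\subset H_s$.

\begin{lemma}\label{half}
Let $r,s$ be letters and $x\in G$.
\begin{enumerate}
\item $H_s$ is invariant under left multiplication by $\theta\gp{\lk s}$.
\item If $x\in H_s$, then $|\theta(s)^{-1}x|<|x|$.
\item If $x\notin H_q$ for every letter $q$ that merges with $s$, then
$\theta(s)x\in H_s$.
\item If $r$ and $s$ are not adjacent and $H_r$ meets $H_s$, then
$(a_r,t_r)=(a_s,t_s)$, or $a_r\in H_s$, or $a_s\in H_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Combine (M3) with Lemma~\ref{stems}(1).

(2) If $x=a_st_sy$ is reduced, then $\theta(s)^{-1}x=a_{s^{-1}}y$, which is
shorter by (M2).

(3) As $q$ runs through the letters that merge with $s$, (M1) and (M4) show
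that $a_q=a_{s^{-1}}$ and that $t_q$ runs through the letters that merge with
$t_s$. So no first letter of $y=a_{s^{-1}}^{-1}x$ merges with $t_s$. Hence
$t_sy\in H(t_s)$ and $\theta(s)x=a_st_sy\in H_s$.

(4) If $t_r$ were adjacent to $t_s$, then by (M3) it would be adjacent to $s$,
and so $s$ would be adjacent to $r$. Thus Lemma~\ref{stems}(3) applies.
\end{proof}

Put $\|\theta\|=\sum_{v\in V}|\theta(v)|$.

\begin{proposition}\label{shorten}
Let $\theta\in U$. If $H_r$ meets $H_s$ for two distinct non-adjacent letters
$r,s$, then $\|\theta\epsilon\|<\|\theta\|$ for some $\epsilon\in E(G)\cap U$.
\end{proposition}

\begin{proof}
By Lemma~\ref{half}(4) we may assume that
\begin{equation}\label{nested}
(a_r,t_r)=(a_s,t_s)\qquad\text{or}\qquad a_r\in H_s.
\end{equation}
In both cases $H_r\subset H_s$. Let $r$ be a letter at $w$ and $s$ a letter at
$v$. If $w=v$, then $t_r\ne t_s$ and $a_r=a_{s^{-1}}$, so $a_{s^{-1}}\in H_s$,
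contrary to (M2). Hence $w\notin v^\star$. Let $K$ be the component of
$\Gamma\setminus v^\star$ that contains $w$.

\smallskip
\emph{Case 1: $K=\{w\}$ and $o(w)=\infty$.} Then $\lk w\subset\lk v$. Let
$\epsilon$ send $r$ to $s^{-1}r$ and fix the vertices other than $w$. It is a
power of the transvection $w\mapsto wv$ if $r=w^{-1}$, and the conjugate of
such a power by $w\mapsto w^{-1}$ if $r=w$. So $\epsilon\in E(G)\cap U$. Since
$\theta(r)\in H_s$, Lemma~\ref{half}(2) gives $|\theta\epsilon(r)|<|\theta(r)|$.

\smallskip
\emph{Case 2: all other cases.} We claim that $a_q\in H_s$ for every letter $q$
at a vertex of $K$. If $K=\{w\}$, then $o(w)<\infty$. By (M4), $t_r=r\neq t_s$
and $a_q=a_r$, so the claim follows from \eqref{nested}.

If $K$ has more than one vertex, then each of its vertices, including $w$, is
the end of a walk of positive length in $K$ that starts at $w$. So it suffices
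to show that $H_p\subset H_s$ implies $a_q\in H_s$ when $p,q$ are adjacent
letters at vertices of $K$. Let $y$ be the shortest element of $H_p$. By parts
(1) and (2) of Lemma~\ref{half}, $y\notin H_{q'}$ for every letter $q'$ at the
vertex of $q$. By parts (1) and (3), $\theta(q)y\in H_p\cap H_q$. So $H_s$
meets $H_q$, and it is not contained in $H_q$ because it contains $y$. Part (4)
now gives $a_q\in H_s$, which proves the claim.

Let $\epsilon$ send each $z\in K$ to $s^{-1}zs$ and fix the other vertices. It
is a power of a partial conjugation. For $z\in K$ we have
\[
\theta\epsilon(z)=\bigl(\theta(s)^{-1}a_z\bigr)\,t_z\,
\bigl(\theta(s)^{-1}a_{z^{-1}}\bigr)^{-1}.
\]
By the claim and Lemma~\ref{half}(2), the length of this element is less than
$|a_z|+|t_z|+|a_{z^{-1}}|=|\theta(z)|$.
\end{proof}

\begin{proposition}\label{pingpong}
Let $\theta\in U$. If $H_r\cap H_s=\emptyset$ for all distinct non-adjacent
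letters $r,s$, then $\theta$ is a product of a labeled graph automorphism and
factor automorphisms.
\end{proposition}

\begin{proof}
We show by induction on the number of letters of $x$ that, for every letter $s$,
\begin{equation}\label{pp}
x\in H(s)\iff\theta(x)\in H_s.
\end{equation}
Both sides are false for $x=1$. If $x=sy$ is reduced, no first letter of $y$
merges with $s$, so $\theta(x)\in H_s$ by induction and Lemma~\ref{half}(3).
Conversely, let $\theta(x)\in H_s$ and write $x=ry$, reduced, with $r$ a letter.
We have just seen that $\theta(x)\in H_r$, so either $r=s$ or $r$ is adjacent
to $s$. In the second case $\theta(y)\in H_s$ by Lemma~\ref{half}(1). Then
$y\in H(s)$ by induction, and $x\in H(s)$ by Lemma~\ref{stems}(1).

Now let $t$ be a letter and let $s$ be a first letter of $\theta^{-1}(t)$. By
\eqref{pp}, $t\in H(a_st_s)$, which forces $(a_s,t_s)=(1,t)$. Different letters
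$t$ give different letters $s$, and there are finitely many letters, so every
$s$ arises in this way. Thus all $a_s$ are trivial, and $\theta$ permutes the
letters by $s\mapsto t_s$. It fixes the vertices of finite order and permutes
the others up to inversion. The resulting permutation of $V$ preserves
adjacency, since distinct vertices commute exactly when they are adjacent.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{ia}, every left coset of $E(G)$ in $\Aut G$ contains an
automorphism that acts trivially on $A$, and so meets $U$. Choose $\theta$ in
this intersection with $\|\theta\|$ minimal. By Proposition~\ref{shorten}, the
hypothesis of Proposition~\ref{pingpong} holds. Hence $\theta\in E(G)$, and the
coset is $E(G)$ itself.
\end{proof}

\begin{remark}
The theorem on conjugating automorphisms, which is quoted in
\cite[Proposition~5.3]{CG}, comes out of the same argument. If each $\theta(v)$
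is conjugate to $v$, we can take $v'=v$ and $D=\{v\}$ for every vertex in the
Middle Letter Lemma. Then $t_s=s$ and $a_s=a_{s^{-1}}$ for all $s$. The
argument of Case~2 in Proposition~\ref{shorten} now covers Case~1 as well, so
partial conjugations alone reduce $\theta$ to the identity.
\end{remark}

\end{document}
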